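\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GUE}{GUE}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{GUE minors, one level at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johansson and Nordenstam proved that the eigenvalues of the upper left
corners of an infinite GUE matrix form a determinantal point process, and
found its kernel. We give a short proof that starts from the matrix entries.
The levels are integrated out one by one, and each integration amounts to a
few row and column operations on a determinant. No discrete model and no form
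of the Eynard--Mehta theorem is needed. The same column operations show that
the process is a scaling limit of tilings of the Aztec diamond.
\end{abstract}
\maketitle

\section{Introduction}
The joint law of the eigenvalues of nested minors of a GUE matrix appears in
queueing theory \cite{Bar01}, and in random tilings at points where the
disordered region meets the boundary. Its correlation functions were found by
Johansson and Nordenstam \cite{JN06}. They approximate the eigenvalues using
the RSK correspondence, quote the kernel of the discrete model, and take the
limit by a saddle point analysis.

The shortest proof known to us is that of Forrester and Nagao
\cite[section 4.1]{FN11}, see also \cite[section 2.7]{Fer10}. It writes each
interlacing condition in the joint density as a determinant and applies
\cite[lemma 3.4]{BFPS07}. That lemma is an Eynard--Mehta theorem for a
growing number of particles, and it rests in turn on the conditional
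$L$-ensembles of \cite{BR05}. A proof for more general unitarily invariant
matrices is given in \cite{Met13}. In this article all that comes after the
joint density is replaced by one elementary identity,
proposition~\ref{prop:step}.

\subsection{The minor process}
Let $H$ be an infinite Hermitian random matrix whose upper left $n\times n$
corner $H_n$ has density proportional to $e^{-\tr H_n^2}$ for every $n$. Let
$\mu^n=(\mu^n_1\geq\dots\geq\mu^n_n)$ be the eigenvalues of $H_n$. The points
$(n,\mu^n_i)$ of $\Lambda=\mathbb{N}\times\R$ make up the \emph{GUE minor
process}. We call $n$ the \emph{level} of such a point.

Put $Q_0(t)=\pi^{-1/2}e^{-t^2}$ and $Q_k=(-d/dt)^kQ_0$ for $k>0$. Define
$Q_k$ for $k<0$ so that
\begin{equation}\label{eq:Q}
Q_{k-1}(\eta)=\int_\eta^\infty Q_k(t)\,dt\qquad\text{for all }k\in\mathbb{Z}.
\end{equation}
For $k\geq0$ the function $P_k=Q_k/(2^kk!\,Q_0)$ is a multiple of the Hermite
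polynomial of degree $k$, and the orthogonality of these polynomials reads
\begin{equation}\label{eq:orth}
\int_\R P_k(t)Q_l(t)\,dt=\delta_{kl},\qquad k,l\geq0.
\end{equation}
Let $\theta_m(t)=\one(t\geq0)\,t^{m-1}/(m-1)!$ for $m\geq1$, and $\theta_m=0$
for $m\leq0$. Iterating \eqref{eq:Q} gives
\begin{equation}\label{eq:iter}
Q_{k-m}(\eta)=\int_\R\theta_m(t-\eta)Q_k(t)\,dt,\qquad m\geq1.
\end{equation}

\begin{defi}
For integers $r\geq1$, $s\geq0$ and real $\xi$, $\eta$, let
\begin{equation}\label{eq:K}
K(r,\xi;\,s,\eta)=-\theta_{r-s}(\xi-\eta)+\sum_{j=1}^rP_{r-j}(\xi)Q_{s-j}(\eta).
\end{equation}
\end{defi}

\begin{thm}[{\cite[theorem 1.3]{JN06}}]\label{thm:gue}
The correlation functions of the GUE minor process are
$\rho_k(p_1,\dots,p_k)=\det[K(p_a;p_b)]_{1\leq a,b\leq k}$ for all $k\geq1$.
\end{thm}

The proof is in section~\ref{sec:gue}. To recover the kernel in the form used
in \cite{JN06}, let $h_k$ be the orthonormal Hermite polynomials and
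$c_k=\pi^{-1/4}\sqrt{2^kk!}$, so that $P_k=h_k/c_k$ and $Q_k=c_kh_ke^{-t^2}$
for $k\geq0$. Multiply $K$ by $2^{(r-s)/2}e^{(\eta^2-\xi^2)/2}$, which
changes none of the determinants, and use \eqref{eq:iter} with $k=0$ in the
terms with $j>s$. The result is
\begin{multline*}
K^{\GUE}(r,\xi;\,s,\eta)=\sum_{j=1}^{\min(r,s)}\sqrt{\frac{(s-j)!}{(r-j)!}}\,
h_{r-j}(\xi)h_{s-j}(\eta)e^{-(\xi^2+\eta^2)/2}\\
-e^{(\eta^2-\xi^2)/2}\Bigg(\sqrt{2^{r-s}}\,\theta_{r-s}(\xi-\eta)
-\frac1{\sqrt[4]{\pi}}\sum_{j=s+1}^r\frac{\sqrt{2^{j-s}}\,h_{r-j}(\xi)}{\sqrt{(r-j)!}}
\int_\R\theta_{j-s}(t-\eta)e^{-t^2}dt\Bigg),
\end{multline*}
which is \cite[definition 1.2]{JN06} with $j$ replaced by
$-j$.\footnote{The arXiv version of that definition has an extra factor $1/2$
in front of the last sum. This is a misprint. With that factor, the
determinant for the points $(1,\eta)$ and $(2,\xi)$ would tend to
$\xi Q_0(\xi)$ as $\eta\to-\infty$, which is negative for $\xi<0$. The factor
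is absent where the kernel is quoted in \cite{Met13}.}

The argument closest to ours is the second proof of Forrester and Nagao
\cite[section 4.2]{FN11}. They expand the Heaviside function in Hermite
polynomials, assemble the density of $N$ levels into one determinant of size
$N(N+1)/2$, and integrate out particles by Laplace expansions. Here we start
from an $N\times N$ determinant, use no series, and remove a whole level in
each step. The kernel is not derived but checked, using that it is a Green's
function (lemma~\ref{lem:green}). This view of a correlation kernel is
familiar from dimer models \cite{Ken97}; see \cite{Joh22} for a continuous
version.

\subsection{Domino tilings}\label{sec:dominoes}
A domino tiling of the Aztec diamond of size $N$ is recorded in \cite{JN06}
by particles on $N$ parallel diagonal lines. Number the sites on each line
from $0$ to $N$. We need only the following standard description of the
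particles, which goes back to \cite{EKLP92} and is stated in this form in
\cite[section 2]{FF11}. Line $n$ carries particles
$N\geq x^n_1>\dots>x^n_n\geq0$, subject to
\begin{equation}\label{eq:weak}
x^n_i\geq x^{n-1}_i\geq x^n_{i+1},\qquad 1\leq i<n\leq N.
\end{equation}
For a uniformly random tiling, the probability of such an array is
proportional to $2^{-\alpha}$, where $\alpha$ is the number of equalities in
\eqref{eq:weak}.

\begin{thm}[{\cite[theorem 1.5]{JN06}}]\label{thm:aztec}
If $\phi:\Lambda\to[0,1]$ is continuous with compact support, then
\[
\lim_{N\to\infty}\mathbb{E}\prod_{n,i}
\Big(1-\phi\Big(n,\frac{x^n_i-N/2}{\sqrt{N/2}}\Big)\Big)
=\mathbb{E}\prod_{n,i}\big(1-\phi(n,\mu^n_i)\big).
\]
\end{thm}

This result plays no part in the proof of theorem~\ref{thm:gue}. We obtain it
in section~\ref{sec:aztec} as a by-product. The idea of taking the limit in
the joint law of the first lines, instead of in the kernel, is due to Fleming
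and Forrester \cite{FF11}, who compute that law by a particle--hole duality.

\section{Correlation functions of interlacing arrays}
The correlation function $\rho_k$ of a point process on $\Lambda$ is the
density of the expected number of ordered $k$-tuples of distinct particles.
The reference measure on $\Lambda$ is counting measure times Lebesgue
measure. Since $\rho_k$ is symmetric, we write $\rho(A)$ for its value at a
set $A$ of $k$ points.

Given $x=(x_1>\dots>x_{n-1})$, put $x_0=\infty$ and $x_n=-\infty$, and divide
the line into the intervals
\[
I_i=\{t\in\R: x_i\leq t<x_{i-1}\},\qquad 1\leq i\leq n.
\]
For $n=1$ the vector $x$ is empty and $I_1=\R$. For $y\in\R^n$, write
$x\prec y$ if $y_i\in I_i$ for all $i$.

For a finite set $Z\subset\R$ we define a measure $\nu_{x,Z}$, which
integrates over those $y\succ x$ that have all points of $Z$ among their
coordinates. If some $I_i$ contains two points of $Z$, then $\nu_{x,Z}=0$.
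Otherwise $\nu_{x,Z}$ is the product measure whose $i$th factor is $\delta_z$
if $I_i\cap Z=\{z\}$, and Lebesgue measure on $I_i$ if $I_i\cap Z=\emptyset$.

Suppose that the first $N$ levels of a process have joint density
$f(y^N)\one(y^1\prec\dots\prec y^N)$. Then, for
$A=\bigcup_{n\leq N}\{n\}\times Z_n$,
\begin{equation}\label{eq:rho}
\rho(A)=\int\nu_{\emptyset,Z_1}(dy^1)\int\nu_{y^1,Z_2}(dy^2)\cdots
\int\nu_{y^{N-1},Z_N}(dy^N)\,f(y^N).
\end{equation}
Indeed, $\rho(A)$ is obtained from the joint density by substituting the
points of each $Z_n$ for distinct coordinates of $y^n$, integrating over the
other coordinates, and summing over all such substitutions. Given $y^{n-1}$, a
substitution contributes only if each $z\in Z_n$ takes the place of the
coordinate $y^n_i$ for which $z\in I_i$.

\section{The correlation kernel}\label{sec:gue}
\subsection{Removing a level}
By \eqref{eq:Q}, integrating $Q_k$ lowers its index. Integrating the kernel
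lowers its second level in the same way, except for a unit jump at the first
argument.

\begin{lemma}\label{lem:green}
Let $p\in\Lambda$. For each $s\geq0$ the function $K(p;\,s,\cdot)$ is
integrable and tends to $0$ at $\pm\infty$. For $n\geq1$ and
$-\infty\leq a<b\leq\infty$,
\begin{equation}\label{eq:green}
K(p;\,n-1,a)-K(p;\,n-1,b)=\int_a^bK(p;\,n,t)\,dt-\one\big(p\in\{n\}\times[a,b)\big).
\end{equation}
\end{lemma}

The short verification is in section~\ref{sec:lemmas}. For $y\in\R^n$ and a
set $A$ of $k$ points $p_a=(r_a,\xi_a)$, define
\[
D_n(y;A)=\det\begin{pmatrix}
Q_{n-j}(y_i)&Q_{r_b-j}(\xi_b)\\[2pt]
K(p_a;\,n,y_i)&K(p_a;\,p_b)
\end{pmatrix}.
\]
The rows are indexed by $1\leq j\leq n$ and $1\leq a\leq k$, and the columns
by $1\leq i\leq n$ and $1\leq b\leq k$. The numbering of the points of $A$ is
immaterial, and the empty determinant is $1$. The two extreme cases are
\begin{equation}\label{eq:extreme}
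D_0(\emptyset;A)=\det[K(p_a;p_b)],\qquad
D_n(y;\emptyset)=\kappa_n\,e^{-|y|^2}\prod_{i<j}(y_i-y_j),
\end{equation}
with a constant $\kappa_n>0$. The second is the Vandermonde determinant.

\begin{prop}\label{prop:step}
Let $n\geq1$ and $x=(x_1>\dots>x_{n-1})$. Let $A=(\{n\}\times Z)\cup B$ be
finite, where all points of $B$ have level greater than $n$. Then
\[
D_{n-1}(x;A)=\int D_n(y;B)\,\nu_{x,Z}(dy).
\]
\end{prop}

\begin{proof}
Let $C(s,t)$ be the column with entries $Q_{s-j}(t)$, $1\leq j\leq n$,
followed by $K(p;\,s,t)$, $p\in A$. For $z\in Z$, call the row belonging to
$p=(n,z)$ \emph{row $z$}, and let $e_z$ be the corresponding unit column.

By lemma~\ref{lem:green} we have $C(n-1,\infty)=0$. The only non-zero entry
of $C(n-1,-\infty)$ is $Q_{-1}(-\infty)=1$, in the row $j=n$. Since
$x_n=-\infty$, expansion along the $n$th column shows that
\[
D_{n-1}(x;A)=\det\big[\,C(n-1,x_1),\dots,C(n-1,x_n),\ (C(p))_{p\in A}\,\big].
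\]
Replace the first $n$ columns by their successive differences. By
\eqref{eq:Q} and \eqref{eq:green}, column $i$ becomes
\[
C(n-1,x_i)-C(n-1,x_{i-1})=\int_{I_i}C(n,t)\,dt-\sum_{z\in Z\cap I_i}e_z .
\]

For $s\geq n$, formula \eqref{eq:K} says that
$K(n,z;\,s,t)=\sum_{j=1}^nP_{n-j}(z)Q_{s-j}(t)$. Subtract this combination of
the first $n$ rows from row $z$. All that is left of row $z$ is a single entry
$-1$, in the column $i$ for which $z\in I_i$.

If two points of $Z$ share an interval, two rows are now equal, and both
sides of the identity vanish. Otherwise, for each $z\in Z$, exchange the
column $i$ for which $z\in I_i$ with the column of the point $(n,z)$, and
change the sign of row $z$. This preserves the determinant. The only non-zero
entry of row $z$ is now a $1$ on the diagonal, so we may delete that row and
its column.

Write $C'$ for $C$ without the rows $z\in Z$. Column $i$ of the remaining
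matrix is $C'(n,z)$ if $I_i\cap Z=\{z\}$, and $\int_{I_i}C'(n,t)\,dt$ if
$I_i\cap Z=\emptyset$. The other columns are $C'(p)$, $p\in B$. By linearity
in each column, the determinant equals $\int D_n(y;B)\,\nu_{x,Z}(dy)$.
\end{proof}

\subsection{The joint density}
The next result is due to Baryshnikov \cite{Bar01}. So that nothing is left
to a citation, we prove it by the bordering argument of
\cite[section 6]{FR05} and \cite[section 3.1]{FN11}.

\begin{prop}\label{prop:density}
The array $(\mu^1,\dots,\mu^N)$ has density
$D_N(y^N;\emptyset)\,\one(y^1\prec\dots\prec y^N)$.
\end{prop}

\begin{proof}
The density of $\mu^1$ is $Q_0$. Let $n\geq2$ and condition on $H_{n-1}$,
whose eigenvalues $x=\mu^{n-1}$ are almost surely distinct by induction. The
last column $(v,a)\in\mathbb{C}^{n-1}\times\R$ of $H_n$ has density
proportional to $e^{-a^2-2|v|^2}$. Let $w_1,\dots,w_{n-1}$ be the squared
moduli of the coordinates of $v$ in an orthonormal eigenbasis of $H_{n-1}$,
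and let $y=\mu^n$. The density of $(a,w)$ on $\R\times(0,\infty)^{n-1}$ is
proportional to
\[
e^{-a^2-2\sum w_i}=e^{\tr H_{n-1}^2-\tr H_n^2}=e^{|x|^2-|y|^2}.
\]
The characteristic polynomial of $H_n$ is
\[
\chi(t)=\prod_{i=1}^n(t-y_i)
=(t-a)\prod_{l=1}^{n-1}(t-x_l)-\sum_{i=1}^{n-1}w_i\prod_{l\neq i}(t-x_l).
\]
Its value at $x_i$ determines $w_i$, and its coefficient of $t^{n-1}$
determines $a$. So $(a,w)\mapsto\chi$ is an affine bijection from $\R^n$ to
the monic real polynomials of degree $n$, and its Jacobian is constant. All
$w_i$ are positive exactly when $(-1)^i\chi(x_i)>0$ for $1\leq i<n$, that is,
when $\chi$ has a root in the interior of each of $I_1,\dots,I_n$. The map
from roots to coefficients has Jacobian $\pm\prod_{i<j}(y_i-y_j)$.

By \eqref{eq:extreme}, the conditional density of $y$ is therefore
proportional to $D_n(y;\emptyset)\one(x\prec y)$. By
proposition~\ref{prop:step} with $A=\emptyset$, it equals
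$D_n(y;\emptyset)\one(x\prec y)/D_{n-1}(x;\emptyset)$. The product of these
densities telescopes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:gue}]
Let $A$ be a finite set of points of level at most $N$, and let $A_{>n}$ be
its part above level $n$. By proposition~\ref{prop:density}, formula
\eqref{eq:rho} holds with $f(y^N)=D_N(y^N;\emptyset)=D_N(y^N;A_{>N})$. By
proposition~\ref{prop:step}, the integration over $y^n$ turns
$D_n(y^n;A_{>n})$ into $D_{n-1}(y^{n-1};A_{>n-1})$. After $N$ steps we are
left with $\rho(A)=D_0(\emptyset;A)=\det[K(p_a;p_b)]$.
\end{proof}

\section{The Aztec diamond}\label{sec:aztec}
Let $\varepsilon(t)$ be $1$, $\frac12$ or $0$ according as $t$ is positive,
zero or negative. For integers $x_1>\dots>x_{n-1}$ and $y\in\mathbb{Z}^n$,
put
\[
W(x,y)=\prod_{i=1}^n\big(\varepsilon(y_i-x_i)-\varepsilon(y_i-x_{i-1})\big),
\]
where again $x_0=\infty$ and $x_n=-\infty$. Add to the array of
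section~\ref{sec:dominoes} an empty line $x^0$ and a full line
$x^{N+1}=(N,\dots,1,0)$. Since $W(x^N,x^{N+1})=2^{-N}$ for every $x^N$, the
probability of the array is proportional to
$\prod_{n=1}^{N+1}W(x^{n-1},x^n)$.

The role of $Q_k$ is taken by the functions $q_0,\dots,q_N$ on $\mathbb{Z}$
given by
\[
\sum_tq_k(t)\zeta^t=(\zeta-1)^k\Big(\frac{\zeta+1}2\Big)^{N-k}.
\]

\begin{lemma}\label{lem:limit}
Let $\sigma=\sqrt{N/2}$ and fix $k\geq0$. If the integers $t_N$ satisfy
$(t_N-N/2)/\sigma\to\xi$ as $N\to\infty$, then
$\sigma^{k+1}q_k(t_N)\to Q_k(\xi)$.
\end{lemma}

This form of the de Moivre--Laplace theorem is proved in
section~\ref{sec:lemmas}.

\begin{proof}[Proof of theorem~\ref{thm:aztec}]
The generating function gives
$q_{k-1}(t-1)-q_{k-1}(t)=\frac12(q_k(t-1)+q_k(t))$. Summing this over $t>u$,
and also setting $\zeta=1$, we get
\[
\sum_t\varepsilon(t-u)q_k(t)=q_{k-1}(u)\quad(k\geq1,\ u\in\mathbb{Z}),
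\qquad\sum_tq_k(t)=\delta_{k0}.
\]
Let $d_n(y)=\det[q_{n-j}(y_i)]_{1\leq j,i\leq n}$. For $1\leq n\leq N+1$,
expansion along the last column, followed by successive differences of
columns, gives as before
\[
d_{n-1}(x)=\det\Big[\sum_t\varepsilon(t-x_i)q_{n-j}(t)\Big]_{1\leq j,i\leq n}
=\sum_{y\in\mathbb{Z}^n}W(x,y)\,d_n(y).
\]
Only $N\geq y_1>\dots>y_n\geq0$ contribute, because $W$ vanishes unless $y$
is weakly decreasing, and $d_n$ vanishes if a coordinate is repeated or out
of range. Hence $d_{N+1}(x^{N+1})\prod_{n=1}^{N+1}W(x^{n-1},x^n)$ sums to
$d_0=1$, and so it is the probability of the array. Summing out the lines
above a fixed line $M\leq N$ leaves
\[
\mathbb{P}[x^1,\dots,x^M]=d_M(x^M)\prod_{n=1}^MW(x^{n-1},x^n).
\]

Add independent uniform variables on $[0,1)$ to these $M(M+1)/2$ coordinates,
subtract $N/2$ and divide by $\sigma$. The density of the result at
$(y^1,\dots,y^M)$ is $\sigma^{M(M+1)/2}$ times the probability of the array
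$x^n_i=\lfloor N/2+\sigma y^n_i\rfloor$. If the $y^n_i$ are distinct,
lemma~\ref{lem:limit} shows that this tends to
$D_M(y^M;\emptyset)\one(y^1\prec\dots\prec y^M)$, which is the density of
$(\mu^1,\dots,\mu^M)$. Scheff\'e's lemma gives convergence in distribution.
The added variables move each rescaled coordinate by at most $1/\sigma$, so
they can be dropped. If $\phi$ vanishes above level $M$, the product in the
theorem is a bounded continuous function of the first $M$ levels, and its
expectation converges.
\end{proof}

\section{Proofs of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of lemma~\ref{lem:green}]
Let $p=(r,\xi)$. For finite $a$ and $b$, the difference
$\theta_{m+1}(\xi-a)-\theta_{m+1}(\xi-b)$ equals $\int_a^b\theta_m(\xi-t)\,dt$
if $m\neq0$, and $\one(a\leq\xi<b)$ if $m=0$. Together with \eqref{eq:Q} this
gives \eqref{eq:green}. The other claims follow once we know that
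$K(p;\,s,\eta)=O(e^{-|\eta|})$.

For $s\geq r$ this is clear, since $K(p;\,s,\cdot)$ is a polynomial times
$Q_0$. For $0\leq s<r$, let $R=\sum_{k=0}^{r-1}P_k(\xi)Q_k$ and
$f(t)=(t-\eta)^{r-s-1}/(r-s-1)!$. The degree of $f$ is less than $r$, so
$\int_\R fR\,dt=f(\xi)$ by \eqref{eq:orth}. With \eqref{eq:iter} this gives
\[
K(p;\,s,\eta)=\int_\eta^\infty fR\,dt-f(\xi)\one(\eta\leq\xi)=
\begin{cases}
\phantom{-}\int_\eta^\infty fR\,dt&\text{if $\eta>\xi$,}\\[3pt]
-\int_{-\infty}^\eta fR\,dt&\text{if $\eta\leq\xi$.}
\end{cases}
\]
Both expressions are Gaussian tails, and the bound follows.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:limit}]
Put $\xi_N=(t_N-N/2)/\sigma$. Fourier inversion with $\zeta=e^{iu/\sigma}$
gives
\[
\sigma^{k+1}q_k(t_N)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-iu\xi_N}
\Big(2i\sigma\sin\frac u{2\sigma}\Big)^k\Big(\cos\frac u{2\sigma}\Big)^{N-k}du.
\]
Since $0\leq\cos v\leq e^{-v^2/2}$ for $|v|\leq\pi/2$, the integrand is
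bounded by $|u|^ke^{-u^2/8}$ when $N\geq2k$. By dominated convergence the
limit is $\frac1{2\pi}\int_\R e^{-iu\xi}(iu)^ke^{-u^2/4}\,du=Q_k(\xi)$.
\end{proof}

\begin{thebibliography}{EKLP92}

\bibitem[Bar01]{Bar01}
Yu.~Baryshnikov. GUEs and queues.
\emph{Probab. Theory Related Fields}, 119:256--274, 2001.

\bibitem[BFPS07]{BFPS07}
A.~Borodin, P.~L. Ferrari, M.~Pr\"ahofer and T.~Sasamoto. Fluctuation
properties of the TASEP with periodic initial configuration.
\emph{J. Stat. Phys.}, 129, 2007. arXiv:math-ph/0608056.

\bibitem[BR05]{BR05}
A.~Borodin and E.~M. Rains. Eynard--Mehta theorem, Schur process, and their
Pfaffian analogs. \emph{J. Stat. Phys.}, 121, 2005. arXiv:math-ph/0409059.

\bibitem[EKLP92]{EKLP92}
N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp. Alternating-sign matrices
and domino tilings, I and II.
\emph{J. Algebraic Combin.}, 1:111--132 and 219--234, 1992.

\bibitem[Fer10]{Fer10}
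P.~L. Ferrari. Dimers and orthogonal polynomials: connections with random
matrices. Lecture notes, 2010. arXiv:1004.3212.

\bibitem[FF11]{FF11}
B.~J. Fleming and P.~J. Forrester. Interlaced particle systems and tilings of
the Aztec diamond. \emph{J. Stat. Phys.}, 142, 2011. arXiv:1004.0474.

\bibitem[FN11]{FN11}
P.~J. Forrester and T.~Nagao. Determinantal correlations for classical
projection processes. \emph{J. Stat. Mech.}, 2011. arXiv:0801.0100.

\bibitem[FR05]{FR05}
P.~J. Forrester and E.~M. Rains. Interpretations of some parameter dependent
generalizations of classical matrix ensembles.
\emph{Probab. Theory Related Fields}, 131, 2005. arXiv:math-ph/0211042.

\bibitem[JN06]{JN06}
K.~Johansson and E.~Nordenstam. Eigenvalues of GUE minors.
\emph{Electron. J. Probab.}, 11, no.~50, 2006. We follow the numbering of the
corrected arXiv version.

\bibitem[Joh22]{Joh22}
S.~G.~G. Johnston. Continuous Kasteleyn theory for the bead model. 2022.
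arXiv:2207.13538.

\bibitem[Ken97]{Ken97}
R.~Kenyon. Local statistics of lattice dimers.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:591--618, 1997.

\bibitem[Met13]{Met13}
A.~P. Metcalfe. Universality properties of Gelfand--Tsetlin patterns.
\emph{Probab. Theory Related Fields}, 155, 2013. arXiv:1105.1272.

\end{thebibliography}
\end{document}
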